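# Bott–Samelson bimodules and odd cycles: short proofs of reflexivity and non-freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shchigolev proved that Hom spaces between Bott–Samelson bimodules for sequences of arbitrary reflections are reflexive. For each $S_n$ with $n\ge4$, he found one of projective dimension $1$ whose dual has projective dimension $n-3$. We give short proofs of both theorems. Reflexivity is formal. In the examples, the Hom space is dual to the ring $\Bbbk[c,u_1,\dots,u_{2n-1}]/(u_1u_2=u_2u_3=\dots=u_{2n-1}u_1)$, and it can be computed by comparing monomials. We also show that the associated Bott–Samelson fibre is a necklace of $2n-1$ two-spheres.

## 1. Results

Let a Coxeter group $W$ act on a finite-dimensional space $V$ over a field of characteristic $\neq2$, with its reflections acting as reflections. Let $R$ be $\operatorname{Sym}(V)$, or its localization at a $W$-stable multiplicative set of nonzero homogeneous elements. For a sequence $\underline t=(t_1,\dots,t_m)$ of reflections, put
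$$R(\underline t)=R\otimes_{R^{t_1}}R\otimes_{R^{t_2}}\cdots\otimes_{R^{t_m}}R .$$
Let $R_w$ be $R$ with its right action twisted by $w\in W$, and write $M^\vee=\operatorname{Hom}_R(M,R)$. All our modules are finitely generated, so graded $\operatorname{Hom}^\bullet$ equals ordinary $\operatorname{Hom}$.

For sequences of simple reflections and suitable $V$, Hom spaces between the bimodules $R(\underline t)$ are free by Soergel [So], with explicit bases due to Libedinsky [Li]. Gobet and Thiel [GT] studied arbitrary reflections in type $A_2$. The following statements contain Shchigolev's results [Sh, Theorem 4.2.6, Theorem 6.6.2, Corollary 7.4.2], in that order.

**Theorem A.** *For all sequences of reflections $\underline t,\underline t'$ and all $x,y,z,w\in W$, the space*
$$\operatorname{Hom}_{R\text{-bim}}\big(R_x\otimes_RR(\underline t)\otimes_RR_y,\ R_z\otimes_RR(\underline t')\otimes_RR_w\big)$$
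*is reflexive as a left and as a right $R$-module.*

For the other two theorems, let $n\ge4$. Let $\underline t$ be any word obtained from
$$(1\,2),(1\,3),\dots,(1\,n),\ \ (1\,2),(2\,3),\dots,(n-1\ \,n),(n\,1)\tag{1}$$
by a cyclic shift and a permutation of the symbols $1,\dots,n$. These are the words $\mathbf d(\underline i)[k]$ of [Sh].

**Theorem B.** *Let $R=\operatorname{Sym}(V)$, where $V$ is either the geometric representation of a Coxeter group having $S_n$ as a standard parabolic subgroup, or the permutation representation of $S_n$ over any field. Let $\alpha_1,\dots,\alpha_{n-1}$ be the simple roots of $S_n$, and put*
$$E=R^{n-1}/R\,(\alpha_1,\dots,\alpha_{n-1}),\qquad Z=\Big\{f\in R^{n-1}:\ \sum f_i\alpha_i=0\Big\}.$$
*The left and right actions on $H=\operatorname{Hom}_{R\text{-bim}}(R,R(\underline t))$ coincide, and*
$$H\cong R^{n+1}\oplus E,\qquad H^\vee\cong R^{n+1}\oplus Z .$$
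*We have $\operatorname{pd}H=1$ and $\operatorname{pd}H^\vee=n-3$. In particular, $H$ is not free.*

Let $K\subset SU(n)$ be the diagonal torus. Let $C_t\subset SU(n)$ be the subgroup preserving each axis $\mathbb Ce_s$ with $t(s)=s$. The Bott–Samelson manifold $C_{t_1}\times_K\cdots\times_KC_{t_{2n-1}}/K$ maps to $SU(n)/K$ by multiplication. Let $F$ be the fibre over $1K$.

**Theorem C.** *The fibre $F$ is a necklace of $2n-1$ two-spheres: they are arranged in a cycle, consecutive spheres share one point, and there are no other intersections. In particular, $H^1(F;\Lambda)\cong\Lambda$ for every coefficient ring $\Lambda$.*

### What is new

The only earlier proofs I know are those of [Sh]. There, reflexivity comes from a description of the localization of $R(\underline t)$ by congruences, followed by the construction of a perfect pairing. The examples require, in addition:

- a classification of the subexpressions of (1) with product $1$, and of their roots;
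- an algorithm that splits off free summands;
- Gröbner basis computations for the remaining "string module", which is isomorphic to $Z$, and for its dual.

The topological result is then deduced by equivariant cohomology.

The main contribution here is a proof that needs none of these steps and uses no result of [Sh]. Beyond elementary algebra and topology, we use only the standard facts on the Koszul complex stated in §3.1.

The statements are also somewhat stronger. Theorem A drops the faithfulness and GKM hypotheses of [Sh]. Theorem B includes permutation representations in every characteristic. Theorem C determines $F$, whereas [Sh] shows that some odd cohomology group is nonzero over fields of characteristic $\ne2$.

Several ingredients are familiar. Lemma 1 is the usual duality for Frobenius extensions. Lemma 2 starts from the edge-variable presentation used in link homology [Kh]. Lemma 3 follows Billera's view of face rings as rings of piecewise polynomials [Bi], and the passage to syzygies in §3.5 is Rose's [Ro]. The line configurations in §4 are orthogonal representations of a cycle in the sense of [LSS]. We prove what we need in each case.

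## 2. Proof of Theorem A

For a reflection $t$ with root $\alpha$, the formula
$$f=\frac{f+tf}2+\alpha\,\frac{f-tf}{2\alpha}$$
gives $R=R^t\oplus\alpha R^t$. (In the localized case, write $f$ with a $t$-invariant denominator.) Hence the two bimodules $M,M'$ in the theorem are free of finite rank on each side.

Let $v_1,\dots,v_r$ be a basis of $V$. A left-linear map $M\to M'$ is a bimodule map exactly when it commutes with right multiplication by every $v_i$. So the Hom space $L$ is the kernel of the left-linear map
$$\delta:P\to P^r,\qquad \varphi\mapsto\big(m\mapsto\varphi(mv_i)-\varphi(m)v_i\big)_i,$$
where $P=\operatorname{Hom}_{R\text{-left}}(M,M')$ is free of finite rank.

Such a kernel is reflexive over any Noetherian domain. Indeed, the inclusion $L\to P$ induces a map $L^{\vee\vee}\to P^{\vee\vee}=P$. It is injective, because it is injective over the fraction field and $L^{\vee\vee}$ is torsion-free. By functoriality, its image lies in $\ker\delta=L$. Thus the evaluation map $L\to L^{\vee\vee}$ has an injective left inverse, so it is an isomorphism. The argument on the right is the same. ∎

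## 3. Proof of Theorem B

From now on,
$$d=n-1\ge3,\qquad N=2d+1 .$$

### 3.1. Reductions

The Koszul complex $K_\bullet=\bigwedge^\bullet R^d$ on the independent linear forms $\alpha_1,\dots,\alpha_d$ is a minimal graded free resolution of $R/(\alpha_1,\dots,\alpha_d)$, and it is self-dual. The length of a minimal graded free resolution is the projective dimension. For these facts see [Ei, Chapters 17 and 19].

Thus $E$ and $Z$ have minimal resolutions
$$0\to K_0^\vee\to K_1^\vee\to E\to0,\qquad 0\to K_d\to\dots\to K_2\to Z\to0,$$
so $\operatorname{pd}E=1$ and $\operatorname{pd}Z=d-2=n-3$. Clearly $E^\vee=Z$. Since $d\ge3$, the dual Koszul complex is exact at $K_1^\vee$ and $K_2^\vee$, and hence
$$Z^\vee=\ker(K_2^\vee\to K_3^\vee)\cong\operatorname{coker}(K_0^\vee\to K_1^\vee)=E.\tag{2}$$

It therefore suffices to prove $H\cong R^{n+1}\oplus E$. Evaluation at $1$ identifies $H$ with
$$\{b\in R(\underline t): fb=bf\text{ for all }f\in R\},$$
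so its two actions coincide.

Adjoining an invariant variable $z$ to $R$ replaces $H$ by $H[z]$. So the desired formula holds over $R$ if and only if it holds over $R[z]$: extend scalars, or reduce modulo $z$. As representations of $S_n$, the geometric representation and $\mathbb R^n$ are each the direct sum of the span of $\alpha_1,\dots,\alpha_d$ and a trivial representation. (Take the orthogonal complement; the invariant form is positive definite on that span.) We may therefore assume
$$R=\Bbbk[x_1,\dots,x_n],\qquad \alpha_i=x_i-x_{i+1}.$$

### 3.2. Duality

Regard $B=R(\underline t)$ as a commutative $R$-algebra through its left action. Let $I$ be the ideal generated by all $f\cdot1-1\cdot f$ with $f\in R$, and put $A=B/I$. This is a finite $R$-algebra, and $H=\operatorname{Ann}_B I=\operatorname{Hom}_B(A,B)$.

**Lemma 1.** $H\cong A^\vee$.

*Proof.* The ring $B$ is built from $R$ by successive extensions $C\subset C'=C\otimes_{R^t}R$. If $t=(a\,b)$, then $C'$ has $C$-basis $1,y$, where $y=1\otimes x_a$. The pairing "coefficient of $y$ in the product" has the invertible matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. So $\operatorname{Hom}_C(C',C)\cong C'$ as $C'$-modules.

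Since $\operatorname{Hom}_R(C',R)=\operatorname{Hom}_C(C',\operatorname{Hom}_R(C,R))$, induction gives $B^\vee\cong B$ as $B$-modules. Hence $H\cong\operatorname{Hom}_B(A,B^\vee)=A^\vee$. ∎

### 3.3. The ring $A$

Read the word cyclically, with indices in $\mathbb Z/N$. We use just one property of it:

> $(*)$ One can write $t_j=(a_j\ b_j)$ so that, after $t_j$, the symbol $a_j$ is next moved by $t_{j+1}$, and $b_j$ is next moved by $t_{j+d}$.

Indeed, in (1) the symbol $1$ is moved at times $0,1,\dots,d+1$, and a symbol $s\ge2$ at times $s-1,\ s+d-1,\ s+d$. So every gap between successive moves of a symbol has length $1$ or $d$, and exactly one gap of each length starts at each time. Cyclic shifts and permutations of the symbols preserve $(*)$.

**Lemma 2.** *There is an isomorphism*
$$A\cong\Bbbk[c,\ u_v:v\in\mathbb Z/N]\big/\big(u_v(u_{v+1}-u_{v-1}):v\in\mathbb Z/N\big)$$
*under which each $x_s$ is $c$ plus a linear form in the $u_v$.*

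*Proof.* The invariants of $(a\,b)$ are generated by $x_a+x_b$, $x_ax_b$ and the other variables. Let $x^j_s$ be the copy of $x_s$ in the $j$-th tensor factor, counted from $0$. Passing to $A$ identifies $x^0_s$ with $x^N_s$. So $A$ has generators $x_s^j$, $j\in\mathbb Z/N$, and the following relations:

- $x^j_s=x^{j-1}_s$ if $t_j$ fixes $s$;
- the two variables moved by $t_j$ have the same sum and the same product at levels $j-1$ and $j$.

Since $N$ is odd, we may name variables by
$$p_{2j}=x^j_{b_j},\qquad q_{2j+1}=x^j_{a_j}.$$
The relations of the first kind identify each $x^j_s$ with exactly one $p_v$ or $q_v$: go back to the last time $s$ was moved.

By $(*)$, the symbols moved by $t_j$ are $a_{j-1}$ and $b_{j-d}$. Their variables at level $j-1$ are $q_{2j-1}$ and $p_{2j-2d}=p_{2j+1}$. With $v=2j$, the remaining relations are therefore
$$p_v+q_{v+1}=p_{v+1}+q_{v-1},\qquad p_vq_{v+1}=p_{v+1}q_{v-1}.$$

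The linear relations say exactly that $c=q_{v-1}+q_v-p_v$ is independent of $v$. Put $u_v=q_v-c$. Then
$$q_v=c+u_v,\qquad p_v=c+u_{v-1}+u_v,$$
and $p_vq_{v+1}-p_{v+1}q_{v-1}=u_v(u_{v+1}-u_{v-1})$. ∎

### 3.4. The ring $A$ modulo torsion

Call $G\subset\mathbb Z/N$ *independent* if it contains no two consecutive residues. Its cyclic gaps are at least $2$ and sum to $2d+1$. Hence $|G|\le d$, with equality exactly for the sets
$$G_j=\{2j,\ 2j-2,\ \dots,\ 2j-2(d-1)\},\qquad j\in\mathbb Z/N .$$
For independent $G$, Lemma 2 gives
$$A_G:=A/(u_v:v\notin G)=\Bbbk[c,\ u_v:v\in G].$$

This polynomial ring is finite over $R$, so its quotient by the linear forms $x_1,\dots,x_n$ is finite-dimensional. These forms must therefore span all its linear forms. In other words:
$$R\to A_G\text{ is onto, with kernel generated by }d-|G|\text{ independent linear forms.}\tag{3}$$

In particular, as $R$-algebras,
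$$A_{G_j}=R,\qquad A_{G_{j-1}\cap G_j}=R/(\beta_j),\qquad A_\varnothing=R/(\alpha_1,\dots,\alpha_d),$$
for certain nonzero linear forms $\beta_j$. The last equality holds because every $x_s$ maps to $c$. Let $\pi_j:A\to A_{G_j}=R$ be the quotient map.

**Lemma 3.** *The map $\pi=(\pi_j):A\to R^N$ has $R$-torsion kernel, and its image is*
$$X=\{g\in R^N:\ g_j\equiv g_{j-1}\ (\mathrm{mod}\ \beta_j)\text{ for all }j\in\mathbb Z/N\}.$$
*Moreover, $(\beta_1,\dots,\beta_N)=(\alpha_1,\dots,\alpha_d)$.*

*Proof. Kernel.* The element $\omega=u_{v-1}u_v\in A$ is independent of $v$, and it kills every $u_{v+1}-u_{v-1}$. As $N$ is odd, $\omega A$ is thus a module over the quotient $\Bbbk[c,u]$ of $A$ in which all the $u_v$ are equal. The map $R\to\Bbbk[c,u]$ is not injective, since $n>2$. So $\omega A$ is torsion.

The ring $A/\omega A$ has a basis consisting of the monomials whose $u$-variables are indexed by an independent set. It therefore embeds in $\bigoplus_GA_G$. By (3), all summands other than the $A_{G_j}$ are torsion. Hence $\ker\pi$ is torsion.

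*Image.* Both $\pi_{j-1}$ and $\pi_j$ lift the quotient map $A\to R/(\beta_j)$, so $\pi(A)\subset X$. Conversely, let $g\in X$, and view $g_j$ as a polynomial in $A_{G_j}$. For a monomial $m$ in $c$ and the $u_v$, let
$$J(m)=\{j:\ G_j\text{ contains every }v\text{ with }u_v\mid m\}.$$
The monomial $m$ can occur in $g_j$ only if $j\in J(m)$. If both $j-1$ and $j$ lie in $J(m)$, it has the same coefficient in $g_{j-1}$ and $g_j$, because these polynomials agree in $A_{G_{j-1}\cap G_j}$.

Now $J(u_{2i})=\{i,\dots,i+d-1\}$ is an arc of the cycle $\mathbb Z/N$. Two arcs with at most $d$ vertices each cannot cover the cycle, so their intersection is an arc or is empty. Thus $J(m)$ is empty, an arc, or (when $m$ is a power of $c$) the whole cycle. It follows that $m$ has the same coefficient $\gamma_m$ in all $g_j$ with $j\in J(m)$. Summing over the monomials that occur in $g$ gives $g=\pi(\sum\gamma_mm)$.

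*The ideal.* Put $\mathfrak b=(\beta_1,\dots,\beta_N)$. Since $A_\varnothing$ is a quotient of each $R/(\beta_j)$, we have $\mathfrak b\subset(\alpha_1,\dots,\alpha_d)$. Conversely, all the $\pi_j$ agree modulo $\mathfrak b$, and each $u_v$ is killed by some $\pi_j$. So $\pi_0(u_v)\in\mathfrak b$ for all $v$. By Lemma 2, $\alpha_i=\pi_0(\alpha_i)$ is a linear combination of these elements. ∎

### 3.5. Conclusion

Recording $g_0$ and the quotients $f_j=(g_j-g_{j-1})/\beta_j$ gives
$$X\cong R\oplus\Big\{f\in R^N:\ \sum f_j\beta_j=0\Big\}.$$
By Lemma 3, the $\beta_j$ and the $\alpha_i$ span the same space of linear forms. So a matrix in $GL_N(\Bbbk)$ carries $(\beta_1,\dots,\beta_N)$ to $(\alpha_1,\dots,\alpha_d,0,\dots,0)$, with $N-d=n$ zeros. Hence $X\cong R^{n+1}\oplus Z$.

Every $R$-linear map to $R$ kills torsion. Lemma 1, Lemma 3 and (2) now give
$$H\cong A^\vee\cong X^\vee\cong R^{n+1}\oplus E .$$
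This proves Theorem B. ∎

## 4. Proof of Theorem C

This proof uses only $(*)$ and the notation $G_j$.

**The fibre as a space of lines.** A *frame* is an ordered $n$-tuple of mutually orthogonal lines in $\mathbb C^n$, so $SU(n)/K$ is the space of frames. Taking partial products identifies $F$ with the space of cyclic sequences of frames $(L^j)_{j\in\mathbb Z/N}$ such that $L^0$ is standard and $L^j_s=L^{j-1}_s$ whenever $t_j$ fixes $s$.

As in Lemma 2, put $P_{2j}=L^j_{b_j}$. By $(*)$, the frame $L^j$ has the lines $P_v$, $v\in G_j$, in the $d$ distinct places $b_j,\dots,b_{j-d+1}$. Its remaining line is their orthogonal complement. Two distinct residues lie in a common $G_j$ exactly when they are not consecutive. Hence:

1. $P_v\perp P_w$ whenever $v-w\ne0,\pm1$;
2. the $d$ lines $P_v$, $v\in G_0$, are prescribed distinct coordinate axes.

Conversely, lines satisfying these conditions define frames $L^j$ by the same rule. The frames $L^{j-1}$ and $L^j$ then agree in the places $b_{j-1},\dots,b_{j-d+1}$, which are the $n-2$ symbols fixed by $t_j$. Both constructions are continuous. So $F$ is the space of families $(P_v)$ satisfying conditions 1 and 2.

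**The possible families.** Choose a unit vector in each $P_v$. Their Gram matrix has nullity at least $N-n=d\ge3$, and its row $v$ vanishes outside the columns $v-1,v,v+1$.

Delete from the cycle $\mathbb Z/N$ every edge $\{v,v+1\}$ with $P_v\perp P_{v+1}$. If no edge were deleted, a kernel vector would be determined by two consecutive coordinates, and the nullity would be at most $2$. So the cycle breaks into paths, and the matrix breaks into corresponding blocks.

A kernel vector of a block is determined by its first coordinate. Thus each block has nullity at most $1$, and a singleton has nullity $0$. At least $d$ paths must therefore have nullity $1$, and each of these has at least two vertices. Since $N=2d+1$, the paths are either $d$ pairs and a singleton, or $d-1$ pairs and a triple. The two lines of each pair coincide, and the lines of a triple span a plane.

In both cases the family lies in one of the closed sets
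$$Y_v=\{(P_w)\in F:\ P_v\subset P_{v-1}\oplus P_{v+1},\ \ P_{v+2i}=P_{v+2i+1}\text{ for }1\le i\le d-1\}.$$
For $v$, take the middle of the triple, or either neighbour of the singleton.

**Each $Y_v$ is a sphere.** A family satisfying condition 1 and the relations defining $Y_v$ is the same as two frames that share their last $d-1$ lines:
$$(P_{v-1},P_{v+1},P_{v+2},P_{v+4},\dots,P_{v+2d-2}),\qquad (P_v,P',P_{v+2},P_{v+4},\dots,P_{v+2d-2}).$$
Here $P'$ is the orthogonal complement of $P_v$ in $P_{v-1}\oplus P_{v+1}$.

Since $G_0$ is independent, condition 2 prescribes $d$ lines of the first frame if $v\notin G_0$, and $d$ lines of the second if $v\in G_0$. It thus fixes one frame. The other is given by an arbitrary line in a fixed plane, so $Y_v\cong\mathbb{CP}^1$.

**The intersections.** The sphere $Y_v$ has exactly one point with $P_v=P_{v+1}$, at which $v-1$ is the singleton. It has exactly one point with $P_v=P_{v-1}$, at which $v+1$ is the singleton. At all its other points, $v$ is the middle of the triple.

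Hence for each $w$ there is exactly one family with singleton $w$. It lies on $Y_{w-1}$ and $Y_{w+1}$, and the spheres have no other intersections. As $N$ is odd, $Y_0,Y_2,Y_4,\dots$ form a single necklace of $N$ spheres. This space is homotopy equivalent to a wedge of one circle and $N$ two-spheres, so $H^1(F;\Lambda)\cong\Lambda$. ∎
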